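# Free field modules for $\widetilde{\mathfrak{gl}_2(\mathbb C_q)}$: a short proof and a corrected unitarity criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the free field operators of Gao and Zeng represent the extended affine Lie algebra $\widetilde{\mathfrak{gl}_2(\mathbb C_q)}$. The only commutators computed are those with a single creation operator. We also construct the contravariant hermitian form and show that it is positive definite exactly when $q=1$ and $\mu>0$. This corrects the criterion stated by Gao and Zeng.

## §0. Introduction

Matrix algebras over a quantum torus $\mathbb C_q$ supply basic examples of extended affine Lie algebras; see [AABGP] and [BGK]. Adapting Wakimoto's free fields [W], Gao and Zeng [GZ] wrote down differential operators on a polynomial ring $V$ in infinitely many variables. These depend on $q\in\mathbb C^\times$, on $\mu\in\mathbb C$, and on a family $X$ of lower triangular matrices in $\mathrm{SL}_2(\mathbb C)$. Their main result [GZ, Theorem 2.12] says that the operators form a representation of $\widetilde{\mathfrak{gl}_2(\mathbb C_q)}$.

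The proof in [GZ] checks the brackets pair by pair, matching powers of $q$ in multiple infinite sums. Its hardest case is the commutator of two cubic operators. Zeng's extensions to $\mathfrak{gl}_3$ and $\mathfrak{gl}_l$ in [Z1] and [Z2] proceed in the same way.

Theorem 2.9 below proves the result for all $q$, $\mu$ and $X$ without calculating any commutator of two infinite sums. The powers of $q$ are structure constants of $\mathbb C_q$, so they disappear when the operators are written using its product. Moreover, an operator vanishes if it kills the vacuum and commutes with the creation operators. The Jacobi identity therefore reduces all relations to those involving a creation operator, and each of these takes one line.

The ideas behind this argument are classical. The Jacobi induction is the device used in the textbook proof of the Poincaré–Birkhoff–Witt theorem [H, §17.4], although we do not need that theorem. The closest general construction is that of Barbier and Coulembier [BC]. They obtain polynomial realizations of finite-dimensional graded Lie superalgebras, including second order Bessel operators, from scalar parabolic Verma modules.

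The last two sections treat the other two theorems of [GZ] and are not needed for the main one. Theorem 3.3 recovers the hermitian form of [GZ, Theorem 3.6] by Shapovalov's method [Sh]. For $|q|=1$, [GZ, Theorem 4.8] asserts that this form is positive definite if and only if $\mu>0$. **That assertion is false whenever $q\ne1$.** We give an explicit vector of negative square norm for every such $q$ and every real $\mu\neq0$, and prove the correct criterion in Theorem 4.9. Śniady [Sn] had already observed that forms of this kind over noncommutative algebras need not be positive. Positivity in the commutative case is known, and our short proof of it uses the extended Fock space of [KSSU], [Sn] and [FJW, §3.1].

*All vector spaces are complex, and hermitian forms are linear in the first argument.*

## §1. The extended affine Lie algebra

Fix $q\in\mathbb C^\times$. The algebra $\mathbb C_q$ is generated by invertible elements $s,t$ subject to $ts=qst$. It has the basis $\Gamma=\{s^mt^n: m,n\in\mathbb Z\}$. Let $\kappa(a)$ be the coefficient of $1$ in $a$. Let $d_s$ and $d_t$ be the derivations multiplying $s^mt^n$ by $m$ and $n$ respectively. The letter $d$ stands for either of them. Checking on $\Gamma$ gives

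$$\kappa(ab)=\kappa(ba),\qquad \kappa(da)=0. \tag{1.1}$$

Put $\tau=\kappa\circ\operatorname{tr}$ on $M_2(\mathbb C_q)$, and let $d$ act on matrices entrywise. The Lie algebra in question is

$$\mathfrak g=\widetilde{\mathfrak{gl}_2(\mathbb C_q)}=M_2(\mathbb C_q)\oplus\mathbb Cc_s\oplus\mathbb Cc_t\oplus\mathbb Cd_s\oplus\mathbb Cd_t.$$

Here $c_s,c_t$ are central, $[d_s,d_t]=0$, and for matrices $Y,Z$,

$$[d,Y]=dY,\qquad [Y,Z]=YZ-ZY+\tau((d_sY)Z)\,c_s+\tau((d_tY)Z)\,c_t. \tag{1.2}$$

Write $E_{ij}(a)$ for the matrix with $a$ in position $(i,j)$ and zeros elsewhere. There is a grading $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$, where $\mathfrak g_{-1}=E_{21}(\mathbb C_q)$, $\mathfrak g_1=E_{12}(\mathbb C_q)$, and $\mathfrak g_0$ is spanned by the diagonal matrices and $c_s,c_t,d_s,d_t$. The subalgebra $\mathfrak g_{-1}$ is abelian, and

$$
\begin{aligned}
{}[E_{11}(a),E_{21}(b)]&=-E_{21}(ba),\\
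[E_{22}(a),E_{21}(b)]&=E_{21}(ab),\\
[d,E_{21}(b)]&=E_{21}(db),\\
[E_{12}(a),E_{21}(b)]&\equiv E_{11}(ab)-E_{22}(ba)\pmod{\mathbb Cc_s+\mathbb Cc_t}.
\end{aligned}\tag{1.3}
$$

Fix $\mu\in\mathbb C$. On the subalgebra $\mathcal B=\mathfrak g_0\oplus\mathfrak g_1$, let $\lambda$ be the linear form that vanishes on $\mathfrak g_1,c_s,c_t,d_s,d_t$ and satisfies

$$\lambda(E_{11}(a))=-\tfrac\mu2\kappa(a),\qquad\lambda(E_{22}(a))=\tfrac\mu2\kappa(a).$$

The diagonal entries of an element of $[\mathcal B,\mathcal B]$ are sums of terms $ab-ba$ and $da$. Hence (1.1) gives

$$\lambda([\mathcal B,\mathcal B])=0. \tag{1.4}$$

## §2. The free field representations

Let $V=\mathbb C[x_\alpha:\alpha\in\Gamma]$. Given any family $X$ of matrices $X_\alpha=\begin{pmatrix}\xi_\alpha&0\\ \eta_\alpha&\xi_\alpha^{-1}\end{pmatrix}\in\mathrm{SL}_2(\mathbb C)$, put

$$P_\alpha=\xi_\alpha\frac{\partial}{\partial x_\alpha},\qquad Q(\alpha)=\eta_\alpha\frac{\partial}{\partial x_\alpha}+\xi_\alpha^{-1}x_\alpha. \tag{2.1}$$

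For $\alpha,\beta\in\Gamma$ we have

$$[P_\alpha,P_\beta]=[Q(\alpha),Q(\beta)]=0,\qquad[P_\alpha,Q(\beta)]=\delta_{\alpha\beta},\qquad P_\alpha1=0. \tag{2.2}$$

Extend $Q$ linearly to $\mathbb C_q$.

**Lemma 2.3.** *The vectors $Q(\alpha_1)\cdots Q(\alpha_k)1$, indexed by finite multisets in $\Gamma$, form a basis of $V$. Consequently, an operator on $V$ that kills $1$ and commutes with every $Q(b)$ is zero.*

*Proof.* The vector in question is a nonzero multiple of $x_{\alpha_1}\cdots x_{\alpha_k}$ plus terms of lower degree. This proves the first assertion. An operator as in the second assertion kills every vector of this basis. ∎

Define a linear map $\pi=\pi_{X,\mu}:\mathfrak g\to\operatorname{End}V$ as follows, with all sums taken over $\Gamma$:

$$\pi(E_{21}(a))=Q(a), \tag{2.4}$$

$$\pi(E_{11}(a))=-\sum_\alpha Q(\alpha a)P_\alpha-\tfrac\mu2\kappa(a), \tag{2.5}$$

$$\pi(E_{22}(a))=\sum_\alpha Q(a\alpha)P_\alpha+\tfrac\mu2\kappa(a), \tag{2.6}$$

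$$\pi(E_{12}(a))=-\mu\sum_\alpha\kappa(a\alpha)P_\alpha-\sum_{\alpha,\beta}Q(\alpha a\beta)P_\alpha P_\beta, \tag{2.7}$$

$$\pi(d)=\sum_\alpha Q(d\alpha)P_\alpha,\qquad\pi(c_s)=\pi(c_t)=0. \tag{2.8}$$

Each polynomial is killed by all but finitely many $P_\alpha$. So these sums define operators, and their commutators with $Q(b)$ may be taken term by term.

These are exactly the operators (2.6)–(2.11) of [GZ]. Indeed, for $a=s^{m_1}t^{n_1}$, $\alpha=s^mt^n$ and $\beta=s^{m'}t^{n'}$,

$$
\begin{aligned}
\alpha a&=q^{nm_1}s^{m+m_1}t^{n+n_1},\\
a\alpha&=q^{mn_1}s^{m+m_1}t^{n+n_1},\\
\alpha a\beta&=q^{n_1m'+nm_1+nm'}s^{m+m'+m_1}t^{n+n'+n_1},\\
\kappa(a\alpha)&=q^{-m_1n_1}\delta_{(m,n),(-m_1,-n_1)}.
\end{aligned}
$$

**Theorem 2.9** ([GZ, Theorem 2.12]). *For every $q\in\mathbb C^\times$, every $\mu\in\mathbb C$ and every family $X$ as above, $\pi_{X,\mu}$ is a homomorphism of Lie algebras.*

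*Proof.* We must show that the skew-symmetric bilinear map

$$\Delta(u,v)=[\pi(u),\pi(v)]-\pi([u,v])$$

vanishes. For $b\in\Gamma$, the relations (2.2) give $[\pi(E_{21}(a)),Q(b)]=0$ and

$$
\begin{aligned}
{}[\pi(E_{11}(a)),Q(b)]&=-Q(ba),\\
[\pi(E_{22}(a)),Q(b)]&=Q(ab),\\
[\pi(d),Q(b)]&=Q(db),\\
[\pi(E_{12}(a)),Q(b)]&=-\mu\kappa(ab)-\sum_\alpha Q(\alpha ab)P_\alpha-\sum_\beta Q(ba\beta)P_\beta.
\end{aligned}
$$

Since $\kappa(ab)=\kappa(ba)$, the last expression is $\pi(E_{11}(ab)-E_{22}(ba))$. Comparison with (1.3) shows that

$$\Delta(\mathfrak g,\mathfrak g_{-1})=0. \tag{2.10}$$

Now take $u\in\mathfrak g_i$ and $v\in\mathfrak g_j$, and use induction on $i+j$. By (2.10) we may assume $u,v\in\mathcal B$. For $w\in\mathfrak g_{-1}$, (2.10) and the Jacobi identities in $\operatorname{End}V$ and $\mathfrak g$ give

$$[\Delta(u,v),\pi(w)]=\Delta([u,w],v)+\Delta(u,[v,w]).$$

The right side is zero by induction, so $\Delta(u,v)$ commutes with every $Q(b)$.

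Since $P_\alpha1=0$, we have $\pi(y)1=\lambda(y)1$ for all $y\in\mathcal B$. Thus $\Delta(u,v)1=-\lambda([u,v])1=0$ by (1.4). Lemma 2.3 now gives $\Delta(u,v)=0$. ∎

## §3. The hermitian form

From now on $|q|=1$ and $\mu$ is real. The assignments $\bar s=s^{-1}$ and $\bar t=t^{-1}$ extend to an antilinear anti-involution of $\mathbb C_q$, because inverting $ts=qst$ gives $s^{-1}t^{-1}=\bar q\,t^{-1}s^{-1}$. It satisfies $\bar\alpha=\alpha^{-1}$ for $\alpha\in\Gamma$, and $\kappa(\bar a)=\overline{\kappa(a)}$. Let $\omega$ be the antilinear map of $\mathfrak g$ that fixes $c_s,c_t,d_s,d_t$ and has

$$\omega(E_{ij}(a))=(-1)^{i+j}E_{ji}(\bar a). \tag{3.1}$$

**Lemma 3.2.** *The map $\omega$ is an anti-involution of $\mathfrak g$.*

*Proof.* On matrices, $\omega$ is the conjugate transpose followed by conjugation by $\operatorname{diag}(1,-1)$. It is therefore an anti-involution of the associative algebra $M_2(\mathbb C_q)$. It satisfies $\tau(\omega Y)=\overline{\tau(Y)}$ and $d(\omega Y)=-\omega(dY)$. The latter identity says that $\omega[d,Y]=[\omega Y,d]$. For the central terms in (1.2), we use $\tau\circ d=0$ to get

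$$\tau\bigl((d\,\omega Z)\,\omega Y\bigr)=-\overline{\tau(Y\,dZ)}=\overline{\tau((dY)Z)}.$$

Hence $[\omega Z,\omega Y]=\omega[Y,Z]$. ∎

**Theorem 3.3** (cf. [GZ, Theorem 3.6]). *There is a unique hermitian form on $V$ such that $(1,1)=1$ and*

$$(\pi(y)f,g)=(f,\pi(\omega y)g)\qquad(y\in\mathfrak g,\ f,g\in V).$$

*Proof.* Extend $\omega$ and the action on $V$ to $U=U(\mathfrak g)$. Let $\varepsilon(f)$ be the coefficient of $1$ when $f$ is expanded in the basis of Lemma 2.3. Put $\varphi(u)=\varepsilon(u1)$ for $u\in U$. We claim that

$$\varphi(\omega u)=\overline{\varphi(u)}. \tag{3.4}$$

Reordering factors shows that $U$ is spanned by $\mathfrak g_{-1}U$, $U\mathfrak g_1$, and the products $h_1\cdots h_r$ with $r\geq0$ and $h_i\in\mathfrak g_0$. The first two subspaces are killed by $\varphi$ and exchanged by $\omega$. On the products, (3.4) follows from $\varphi(h_1\cdots h_r)=\prod_i\lambda(h_i)$ and $\lambda(\omega h_i)=\overline{\lambda(h_i)}$.

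Since $V=U1$, we may try to define

$$(u1,v1)=\varphi(\omega(v)u).$$

The right side depends on $u$ only through $u1$. By (3.4) it is hermitian in $u,v$, so it also depends on $v$ only through $v1$. The form is thus well defined, and it is contravariant by construction.

Any form as in the statement satisfies $(Q(a)f,1)=-(f,\pi(E_{12}(\bar a))1)=0$. Hence $(f,1)=\varepsilon(f)$, and contravariance forces the formula above. ∎

By uniqueness, this is the form constructed in [GZ].

## §4. The criterion for unitarity

Write $\langle b_1,\dots,b_k\rangle=Q(b_1)\cdots Q(b_k)1$, and let $V_k$ be the span of these vectors for fixed $k$. By Lemma 2.3, $V=\bigoplus_kV_k$ and $V_k\cong S^k(\mathbb C_q)$. The operator $\pi(E_{22}(1))$ is self-adjoint and acts on $V_k$ by $k+\mu/2$. The $V_k$ are therefore mutually orthogonal.

The adjoint of $Q(a)$ is $L(a)=-\pi(E_{12}(\bar a))$. By (2.2) and (2.7),

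$$
\begin{aligned}
L(a)\langle b_1,\dots,b_k\rangle={}&\mu\sum_i\kappa(\bar ab_i)\langle b_1,\dots,\widehat{b_i},\dots,b_k\rangle\\
&+\sum_{i\ne j}\langle b_i\bar ab_j,\ b_1,\dots,\widehat{b_i},\dots,\widehat{b_j},\dots,b_k\rangle,
\end{aligned}\tag{4.1}
$$

where hats denote omission and the second sum runs over ordered pairs. In particular,

$$(\langle b\rangle,\langle a\rangle)=\mu\kappa(\bar ab). \tag{4.2}$$

**Proposition 4.3.** *If $q\ne1$ and $\mu\ne0$, then $V_2$ contains a vector $h$ with $(h,h)<0$.*

*Proof.* For $\alpha\in\{t,s,s^2,\dots\}$, put $v_\alpha=\langle\alpha,\alpha^{-1}\rangle$. For $\alpha,\beta$ in this set, (4.1) and (4.2) give

$$(v_\alpha,v_\beta)=\bigl(L(\beta)v_\alpha,\langle\beta^{-1}\rangle\bigr)=\mu^2\delta_{\alpha\beta}+\mu\,\kappa\bigl(\beta\alpha\beta^{-1}\alpha^{-1}+\beta\alpha^{-1}\beta^{-1}\alpha\bigr).$$

Thus, for $m,n\geq1$,

$$(v_{s^m},v_{s^n})=\mu^2\delta_{mn}+2\mu,\qquad(v_{s^m},v_t)=\mu(q^m+q^{-m}),\qquad(v_t,v_t)=\mu^2+2\mu. \tag{4.4}$$

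For $h_N=\sum_{m=1}^Nq^mv_{s^m}-\mu v_t$, we obtain

$$(h_N,h_N)=-\mu^2N-2\mu^2\operatorname{Re}\sum_{m=1}^Nq^{2m}+2\mu\Bigl|\sum_{m=1}^Nq^m\Bigr|^2+\mu^3(\mu+2). \tag{4.5}$$

Since $q\neq1$, the sum $\sum q^m$ is bounded in $N$. The sum $\sum q^{2m}$ is also bounded unless $q=-1$, in which case it equals $N$. So $(h_N,h_N)\to-\infty$. ∎

For example, when $q=-1$ and $\mu=1$, the vector $h_2=-v_s+v_{s^2}-v_t$ has $(h_2,h_2)=-3$.

**Proposition 4.6.** *If $q=1$ and $\mu>0$, then the form is positive definite.*

*Proof.* View $\mathbb C_1$ as the Laurent polynomials on the torus $\mathbb T=S^1\times S^1$. The bar is then complex conjugation, and $\kappa$ is integration against the Haar probability measure $dz$. Symmetrization defines an injective linear map $f\mapsto\tilde f$ from $V_k$ to continuous functions on $\mathbb T^k$. For $f=\langle b_1,\dots,b_k\rangle$ it is given by

$$\tilde f(z_1,\dots,z_k)=\sum_{\sigma\in S_k}\prod_{p=1}^k b_{\sigma(p)}(z_p)=\sum_i b_i(z_k)\,\tilde f_i(z_1,\dots,z_{k-1}),$$

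where $f_i$ is $f$ with $b_i$ omitted. For a continuous function $F$ on $\mathbb T^k$, set

$$(IF)(z_1,\dots,z_{k-1})=\mu\int F(z_1,\dots,z_{k-1},z)\,dz+\sum_{p<k}F(z_1,\dots,z_{k-1},z_p).$$

Then (4.1) becomes

$$\widetilde{L(a)f}=I\bigl(\overline{a(z_k)}\,\tilde f\,\bigr). \tag{4.7}$$

Indeed, the integral gives the first sum in (4.1). The remaining terms are $\sum_i\sum_{p<k}(\bar ab_i)(z_p)\tilde f_i$. They give the second sum, because multiplying a symmetrization by $\sum_pc(z_p)$ amounts to multiplying each entry in turn by $c$ and adding the results.

Let $\nu_0$ be the unit mass on a point, and define measures $\nu_k$ on $\mathbb T^k$ by $\int F\,d\nu_k=\int IF\,d\nu_{k-1}$. This is the unnormalized urn recursion of [BM]. Since $\mu>0$, induction gives $\nu_k\geq\mu^k\,dz_1\cdots dz_k$. It therefore suffices to prove

$$(f,g)=\frac1{k!}\int\tilde f\,\overline{\tilde g}\,d\nu_k\qquad(f,g\in V_k). \tag{4.8}$$

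This is clear for $k=0$. For $k\geq1$ and $g=\langle a_1,\dots,a_k\rangle$, we have $g=Q(a_i)g_i$ for each $i$. Induction and (4.7) give

$$k(f,g)=\sum_i(L(a_i)f,g_i)=\frac1{(k-1)!}\int\tilde f\ \overline{\sum_ia_i(z_k)\tilde g_i}\ d\nu_k=\frac1{(k-1)!}\int\tilde f\,\overline{\tilde g}\,d\nu_k.$$

This proves (4.8). ∎

**Theorem 4.9.** *Let $|q|=1$, let $\mu$ be real, and let $X$ be arbitrary. The contravariant form on $(\pi_{X,\mu},V)$ is positive definite if and only if $q=1$ and $\mu>0$.*

*Proof.* Positive definiteness forces $\mu>0$ by (4.2) with $a=b=1$. It then forces $q=1$ by Proposition 4.3. The converse is Proposition 4.6. ∎

**Remark 4.10.** The proof of [GZ, Theorem 4.8] translates a null vector and then expands it as $\sum_{i\geq1}a_iE_{21}(1)^ix_i.1$, where the $x_i$ do not involve $E_{21}(1)$. A translation can make $E_{21}(1)$ occur in one term, but it need not then occur in every term. So the part with $i=0$ is missing. Its image under $E_{12}(1)$ can cancel the term from which that proof draws its contradiction.
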